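\documentclass{amsart}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\waist}{waist}
\DeclareMathOperator{\trunk}{trunk}
\DeclareMathOperator{\dalt}{dalt}

\begin{document}

\title{Waist, dealternating number and Turaev genus of knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 57K10; Secondary 57K30}

\keywords{knots, closed incompressible surface, waist, almost alternating knot, dealternating number, Turaev genus, wrapping number}

\begin{abstract}
Menasco showed that every closed incompressible surface in the complement of an alternating knot has a compressing disk in the 3-sphere which meets the knot once.
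Ozawa conjectured that for an $m$-almost alternating knot, $m\ge 1$, there is a compressing disk which meets the knot at most $m$ times; that is, the {\em waist} of the knot is at most $m$.
We prove this conjecture, together with the bound $(2m+4)/3$.
We also show that the waist of a non-alternating knot is at most four times its Turaev genus.
Both results come from an extension of Menasco's theorem to arbitrary diagrams.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Waist of knots}
Let $K$ be a knot in $S^3$, and let $F$ be a closed incompressible surface in $S^3-K$.
Such surfaces are always taken to be connected and of positive genus.
The surface $F$ compresses in $S^3$, and each compressing disk has to meet $K$.
Following Ozawa (\cite{O}), put
\[
\waist(F)=\min_{E}|E\cap K|,\qquad \waist(K)=\max_F\, \waist(F),
\]
where $E$ runs over the compressing disks for $F$ in $S^3$ which are transverse to $K$.
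The trivial knot has waist $0$ by convention.

\begin{example}\label{wrap}
The waist of a companion torus of a satellite knot is the wrapping number of the pattern.
In particular, the waist of a knot can be arbitrarily large.
\end{example}

Ozawa proved that $\waist(K)\le \trunk(K)/3$, where $\trunk(K)$ is the least $n$ such that, in some Morse position, $K$ meets every level sphere in at most $n$ points.
The waist of cable knots was studied in \cite{AKT}.

A diagram can force the waist to be much smaller than the trunk.
The waist is at most one for the following knots.
\begin{itemize}
\item alternating knots (Menasco's meridian lemma, \cite{M})
\item almost alternating knots (\cite{A2})
\item toroidally alternating knots (\cite{A})
\item knots with raccoon diagrams (\cite{RT})
\end{itemize}
See \cite{O} for other classes.
These theorems exclude surfaces of waist two or more.
Our aim is to bound the waist for diagrams which do admit such surfaces.
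For bounds of a different kind, on the genus of acylindrical surfaces, see \cite{EN}.

\subsection{Waist and dealternating number}
The {\em dealternating number} $\dalt(K)$ is the least number of crossing changes which turn some diagram of $K$ into an alternating diagram.
A knot with $\dalt(K)=m$ is called {\em $m$-almost alternating} (\cite{A2}).

\begin{conjecture}[Ozawa \cite{O}]\label{conj}
The waist of an $m$-almost alternating knot is at most $m$, for every $m\ge 1$.
\end{conjecture}

The case $m=1$ is the theorem of \cite{A2} quoted above.
We know of no earlier bound on the waist for any fixed $m\ge 2$.
Our main result proves the conjecture, and improves on it for $m\ge4$.

\begin{theorem}\label{main}
Let $K$ be an $m$-almost alternating knot with $m\ge 1$.
Then $\waist(K)\le m$.
Moreover,
\[
\waist(K)\le \frac{4\lceil m/2\rceil+2}{3}\le\frac{2m+4}{3}.
\]
\end{theorem}

\subsection{Waist and non-alternating edges}
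Let $D$ be a connected diagram.
Each end of an edge of $D$ is an {\em over-end} or an {\em under-end}.
An edge is {\em non-alternating} if its two ends are of the same kind, and $\nu(D)$ denotes the number of such edges.
A checkerboard coloring divides the crossings into two {\em types}, according to the color which the overpass first sweeps when it is turned counterclockwise.
An edge is non-alternating exactly when it joins crossings of different types.
For a set $C$ of crossings, let $\partial C$ be the set of edges with exactly one end at $C$.

Theorem \ref{main} follows from the next two theorems, which hold for every diagram.

\begin{theorem}\label{edges}
Let $D$ be a diagram of a knot $K$ with $\waist(K)\ge 2$.
Then
\[
\waist(K)\le \frac{\nu(D)}{3}.
\]
\end{theorem}

In particular, $\nu(D)\le 4$ implies $\waist(K)\le 1$.
This contains the results of \cite{M} and \cite{A2} listed above.
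For $m$-almost alternating knots, however, Theorem \ref{edges} gives only $4m/3$.
The next theorem lets us count just half of the changed crossings.

\begin{theorem}\label{partition}
Let $D$ be a diagram of a knot $K$ with $\waist(K)\ge 2$.
Divide the crossings of one type into two sets $C_+$ and $C_-$ in any way.
Then
\[
\waist(K)\le \frac{\max\{|\partial C_+|,|\partial C_-|\}+2}{3}.
\]
\end{theorem}

\subsection{Waist and Turaev genus}
Suppose that a link diagram $D$ has $c$ crossings and $k$ connected components, and that its all-$A$ and all-$B$ states have $s_A$ and $s_B$ circles.
Put
\[
g(D)=k+\frac{c-s_A-s_B}{2}.
\]
This is the total genus of the surface constructed by Turaev (\cite{Tu}).
The {\em Turaev genus} $g_T(K)$ is the minimum of $g(D)$ over the diagrams of $K$.
It vanishes exactly for alternating knots, and $g_T(K)\le\dalt(K)$ (\cite{AK}).
This smaller invariant also bounds the waist.

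\begin{theorem}\label{turaev}
If $g_T(K)\ge 1$, then $\waist(K)\le 4g_T(K)$.
\end{theorem}

By Example \ref{wrap}, we obtain lower bounds for satellite knots which require nothing of the winding number or the framing.

\begin{corollary}\label{satellite}
If $K$ is a satellite of a non-trivial knot with wrapping number $p\ge 2$, then
\[
\dalt(K)\ge\max\Big\{p,\ \frac{3p-4}{2}\Big\},\qquad g_T(K)\ge \frac p4 .
\]
\end{corollary}

\begin{example}
Let $W_n$ $(n\ge1)$ be the $n$-th iterated untwisted Whitehead double of the figure-eight knot.
It has unknotting number one.
Lowrance (\cite{L}) used knot Floer homology to give a lower bound for $g_T(W_n)$ which is linear in $n$.
Wrapping numbers multiply under iteration (\cite{S}), so Corollary \ref{satellite} gives $\dalt(W_n)\ge 3\cdot 2^{n-1}-2$ and $g_T(W_n)\ge 2^{n-2}$.
\end{example}

\begin{remark}\label{lower}
Any bound in Theorem \ref{main} or \ref{turaev} must grow at least like a square root.
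Indeed, the $p$-parallel of the standard trefoil diagram becomes a cable knot after $p-1$ crossings are inserted.
This knot has waist at least $p$ and a diagram with at most $4p^2$ crossings, so its dealternating number is at most $2p^2$.
We do not claim that the linear bounds are sharp.
\end{remark}

Here is an outline of the proofs.
We put $F$ in Menasco's standard position and move a sphere across its saddles, one at a time.
As in the proof of Ozawa's inequality, one of the spheres yields three compressing disks.
This sphere may meet $K$ in very many points, but the number of points on the three disks is controlled by the branching of a tree dual to Menasco's curves.
There is an upper tree and a lower tree.
The key step, Lemma \ref{alternative}, orders the saddles so that the first part of the sweep involves only the subtree of the upper tree spanned by $C_+$, and the rest involves only the subtree of the lower tree spanned by $C_-$.

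\section{Proofs}\label{proof}

For Theorem \ref{turaev} we need a setting slightly wider than knots.
Let $D$ be a link diagram on $S^2\subset S^3$.
As in \cite{M}, place a small ball, called a {\em bubble}, at each crossing.
The link lies on $S^2$ outside the bubbles.
At each crossing the overpass runs over the upper hemisphere of the bubble and the underpass runs over the lower hemisphere.
Let $S_+$ (resp. $S_-$) be the sphere made from $S^2$ by using all upper (resp. lower) hemispheres, and let $B_+$ (resp. $B_-$) be the ball above (resp. below) it.

We allow some crossings to be {\em marked}.
Let $G$ be the union of the link and the marked bubbles, and assume that $G$ is connected.
A surface is called transverse to $G$ if it is transverse to the link and misses the marked bubbles.
The waist of a closed incompressible surface in $S^3-G$ is defined by using compressing disks transverse to $G$.
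Note that $S^3-G$ is irreducible, and that a transverse sphere meets $G$ in an even number of points.
For Theorems \ref{main}, \ref{edges} and \ref{partition}, the reader may take $G=K$.

Fix a closed incompressible surface $F\subset S^3-G$ with $w=\waist(F)\ge 2$.
It divides $S^3$ into two compact manifolds $V$ and $X$, where $G\subset V$.
Then $F$ is incompressible in $X$.

The next lemma is \cite[Lemma 1]{M}.
We recall the argument to make clear that it does not need $D$ to be alternating.

\begin{lemma}\label{standard}
After an isotopy in $S^3-G$, the surface $F$ is transverse to $S_\pm$, meets each bubble in a possibly empty stack of parallel saddles, and satisfies the following.
\begin{enumerate}
\item $F\cap B_\pm$ consists of disks.
\item Every curve of $F\cap S_\pm$ meets a bubble.
\item No curve of $F\cap S_\pm$ meets a bubble in more than one arc.
\end{enumerate}
\end{lemma}

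\begin{proof}
Among the positions where $F$ meets the bubbles in saddles, minimize first the number of saddles and then the number of curves.
Then (1) follows from the incompressibility of $F$ and the irreducibility of $S^3-G$, and (2) holds since $F$ is not a sphere.

Suppose that (3) fails, say on $S_+$.
Since every curve separates $S_+$, two adjacent arcs on some upper hemisphere belong to the same curve.
Join them by an arc in the hemisphere and by an arc in the disk of $F\cap B_+$ which that curve bounds.
The resulting loop bounds a disk in $B_+$ whose interior misses $F$.
If the two arcs lie on different saddles, pushing $F$ across this disk allows us to remove both saddles.
Otherwise they lie on the top saddle, and the disk extends into the bubble to a disk with boundary on $F$ which meets $G$ once.
Its boundary is essential in $F$, since no sphere meets $G$ once.
This contradicts $w\ge2$.
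\end{proof}

Let $a_x$ be the number of saddles at a crossing $x$.
It is even, because the overpass and the underpass both lie in $V$.
Each saddle has two arcs on the upper hemisphere, parallel to the overpass, and two arcs on the lower hemisphere, parallel to the underpass.
The higher the saddle, the nearer its upper arcs are to the overpass and the farther its lower arcs are from the underpass.

Let $T_\pm$ be the tree dual to $F\cap S_\pm$.
Its vertices are the {\em regions} into which $F$ cuts $S_\pm$, and its edges are the curves of $F\cap S_\pm$.
By Lemma \ref{standard} (3), the $2a_x$ arcs on the upper hemisphere at $x$ give an embedded path $I_+(x)$ of length $2a_x$ in $T_+$.
Its middle vertex contains the two over-ends at $x$, and its end vertices contain the under-ends.
For a saddle $s$ at $x$, let $\pi_+(s)\subset I_+(x)$ be the subpath whose first and last edges are the two curves through $s$.
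Define $\pi_-(s)\subset I_-(x)\subset T_-$ in the same way.
As $s$ goes down the stack, $\pi_+(s)$ grows and $\pi_-(s)$ shrinks.

For a set $C$ of crossings, let $T_\pm(C)$ be the smallest subtree of $T_\pm$ which contains $I_\pm(x)$ for all $x\in C$ with $a_x>0$.
It is empty if there is no such $x$.
Reflection in $S^2$ exchanges the two signs, so every lemma about $T_+$ has a counterpart for $T_-$.

\begin{lemma}\label{leaves}
If all crossings in $C$ have the same type, then $T_+(C)$ has at most $|\partial C|/2$ leaves.
\end{lemma}

\begin{proof}
An edge of $D$ with both ends at $C$ has one over-end and one under-end.
Since $C$ has equally many ends of the two kinds, exactly half of the edges in $\partial C$ have an under-end at $C$.

Let a region $R$ be a leaf of $T_+(C)$.
It is an end vertex of $I_+(x)$ for some $x\in C$ with $a_x>0$, and it is the middle vertex of no such path.
A crossing with no saddles has all four ends in one region.
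Hence $R$ contains more under-ends at $C$ than over-ends at $C$.
Every edge of $D$ lies in a single region, so $R$ contains an edge of $\partial C$ with an under-end at $C$.
\end{proof}

The next lemma takes the place of Menasco's innermost curve argument.

\begin{lemma}\label{alternative}
Suppose that $C_+\cup C_-$ is the set of all crossings of one type.
Then every saddle $s$ satisfies
\[
\pi_+(s)\subset T_+(C_+)\quad\text{or}\quad \pi_-(s)\subset T_-(C_-).
\]
\end{lemma}

\begin{proof}
Suppose that $\pi_+(s)\not\subset T_+(C_+)$.
Since $T_+(C_+)$ is a subtree, one of the two end edges of $\pi_+(s)$ is not in it.
This edge is a curve $e$ of $F\cap S_+$ which passes along $s$ and meets no bubble of $C_+$.

Let $s_1,\ldots,s_n$ be the saddles along $e$ in cyclic order, and let $\beta_i$ be the arc of $e$ from $s_i$ to $s_{i+1}$.
The arc $\beta_i$ lies in a face of $D$, so it is also a part of a curve $\gamma_i$ of $F\cap S_-$.
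The path $\pi_-(s_i)$ has at least two edges, and its end edges are $\gamma_{i-1}$ and $\gamma_i$.
Therefore
\[
W=\pi_-(s_1)\cup\cdots\cup\pi_-(s_n)
\]
is a subtree of $T_-$.

Let $z$ be a leaf of $W$.
The edge of $W$ at $z$ is an end edge of one of these paths, so it is $\gamma_i$ for some $i$.
Both $\pi_-(s_i)$ and $\pi_-(s_{i+1})$ must continue from $\gamma_i$ on the side away from $z$.
We claim that the crossings of $s_i$ and $s_{i+1}$ then have different types.

The arc $\beta_i$ joins two corners of a face.
At each of these corners, an over-end lies on one side of $\beta_i$ and an under-end lies on the other.
The path $\pi_-$ of the saddle there continues from $\gamma_i$ toward the underpass, that is, on the side of the under-end.
So the two under-ends lie on the same side of $\beta_i$.
Going around the face, we thus leave one of the corners by an under-end and arrive at the other by an under-end.
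This means that the two crossings have different types.

One of these crossings is in $C_+\cup C_-$, and hence in $C_-$.
It follows that $\gamma_i$ is an edge of $T_-(C_-)$.
Thus $T_-(C_-)$ contains every leaf of $W$, and so $\pi_-(s)\subset W\subset T_-(C_-)$.
\end{proof}

Next we look for compressing disks.
Let $S$ be a sphere transverse to $F$.
A {\em piece} of $S$ is a component of $S\cap V$ or $S\cap X$.
A curve of $F\cap S$ is called {\em essential} if it is essential in $F$.
A piece is {\em terminal} if exactly one of its boundary curves is essential.

\begin{lemma}\label{disk}
A terminal piece $P$ lies in $V$.
If it is transverse to $G$, then $|P\cap G|\ge w$.
\end{lemma}

\begin{proof}
Cap off the inessential boundary curves of $P$ with the disks which they bound in $F$.
Push these disks slightly to the side containing $P$, pushing inner disks farther when they are nested.
This gives a compressing disk for $F$ on that side, which meets $G$ only in $P\cap G$.
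There is no compressing disk in $X$.
\end{proof}

The following lemma is essentially due to Ozawa, and is the heart of his inequality between waist and trunk (\cite{O}).
We give a proof of the form which we need.

\begin{lemma}\label{three}
Let $h$ be a Morse function on $S^3$ with two critical points, neither on $F$, such that $h|_F$ is a Morse function with distinct critical values.
Then some regular level sphere has at least three terminal pieces.
\end{lemma}

\begin{proof}
Suppose not.
In the dual tree of a regular level sphere, the essential curves form a forest whose leaves are the terminal pieces.
So this forest is empty or is a path, and both ends of the path lie in $V$.
Hence each level has an even number of essential curves, and each piece in $X$ has zero or two essential boundary curves.

Choose regular level spheres which separate the critical points of $h$ and $h|_F$ from one another.
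They cut $F$ into disks, annuli and pairs of pants.
None of these has exactly one essential boundary curve, and by parity none has three.
If no curve were essential, $F$ would be a sphere.
Therefore the essential curves cut $F$ into annuli, each of which is one of the above parts with disks attached.
So $F$ is a torus.
By Lemma \ref{disk}, $V$ is a solid torus and the essential curves are its meridians.
Each of them generates $H_1(X)\cong\mathbb Z$.

The chosen spheres cut $X$ into {\em blocks}.
Let $\Gamma$ be the graph with a vertex for each block and an edge for each piece in $X$.
The natural map $H_1(X)\to H_1(\Gamma)$ is onto and kills a meridian, so $\Gamma$ is a tree.
By van Kampen's theorem, $\pi_1(X)$ is generated by the images of the groups of the blocks.

The image of the group of a piece is trivial if the piece has no essential boundary curve, and is generated by a meridian otherwise.
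Since a block contains at most one critical point, its group is generated by the group of one adjacent piece.
So the image for a block is also trivial or generated by a meridian.
By considering $H_1(X)$, we see that a piece with non-trivial image has the same image as both adjacent blocks.
Finally, two consecutive essential curves on $F$ lie on a common block, so the pieces and blocks with non-trivial image form a connected subgraph of $\Gamma$.
Hence $\pi_1(X)$ is cyclic.
This is impossible, since the torus $F$ is incompressible in $X$.
\end{proof}

We now describe the spheres between $S_+$ and $S_-$.
A {\em level} is a tuple $t=(t_x)$ of integers with $0\le t_x\le a_x$, and levels are ordered coordinatewise.
The sphere $S_t$ agrees with $S^2$ outside the bubbles.
In the bubble at $x$ it is a disk spanning the equator, with the saddle points of the top $t_x$ saddles above it and the others below it.
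On this disk, each of the top $t_x$ saddles appears as two arcs cutting off the ends of the overpass.
Each other saddle appears as two arcs cutting off the ends of the underpass.
For $t_x=0$ we use the upper hemisphere, and for $t_x=a_x$ the lower one.
When $a_x=0$ the bubble lies in $V$, and either choice gives the same pattern of pieces.
Thus $S_0=S_+$ and $S_a=S_-$, where $a=(a_x)$.

A {\em sweep} is a sequence of levels from $0$ to $a$ in which each step raises one coordinate by one.
When the spheres of a sweep are pushed slightly apart, they become level spheres of a function as in Lemma \ref{three}, with one saddle point of $F$ between consecutive spheres.
By Lemma \ref{standard} (1), there are no essential curves in $B_+$ or $B_-$.
Hence
\begin{equation}\label{sweep}
\text{\em every sweep contains a level with at least three terminal pieces.}
\end{equation}

\begin{lemma}\label{round}
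If $t_x$ is even and positive, then lowering $t_x$ by one does not decrease the number of terminal pieces of $S_t$.
\end{lemma}

\begin{proof}
The part of the bubble just below the $t_x$-th saddle lies in $V$.
So the move cuts a piece $P\subset V$ along an arc $\alpha$, and leaves the other pieces in $V$ unchanged.
It suffices to show that if $P$ is terminal, then so is one of the resulting pieces.
The three curves involved in the move bound a pair of pants in $F$, so the number of essential curves among them is not one.

Suppose that $\alpha$ joins two different curves.
At most one of them is essential, and the new curve is essential exactly when one of them is.
So the new piece is terminal.

Suppose that both ends of $\alpha$ lie on one curve $\gamma$.
Then $P$ splits into two pieces, each having one new boundary curve.
If $\gamma$ is essential, then some new curve is essential, and its piece is terminal.
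If $\gamma$ is inessential, then the new curves are both inessential or both essential.
In the first case the piece which contains the essential curve of $P$ is terminal.
In the second case the other piece is terminal.
\end{proof}

\begin{lemma}\label{count}
Suppose that $S_t$ has at least three terminal pieces.
Let $Y$ be a subtree of $T_+$ which contains $\pi_+(s)$ whenever $s$ is one of the top $t_x$ saddles at a crossing $x$.
Then $Y$ has an edge, and
\[
3(w-2)\le 2\sum_R(\deg_Y R-2),
\]
where $R$ runs over the vertices of $Y$ which lie in $V$ and are not leaves of $Y$.
\end{lemma}

\begin{proof}
By Lemma \ref{round}, we may assume that every $t_x$ is zero or odd.
We have $t\ne0$ since $S_+$ has no essential curve, and so $Y$ has an edge.
Use the upper hemisphere wherever $t_x=0$.
The overpasses with $t_x>0$ lie above $S_t$, and the rest of $G$ lies on or below $S_t$.
Push the latter part slightly down.
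Then $S_t$ is transverse to $G$, and meets it only at the two ends of each overpass with $t_x>0$.

We compare $S_t\cap V$ with $S_+\cap V$.
Suppose that $t_x=j$ is odd.
On the upper hemisphere at $x$, the $2j$ arcs of the top $j$ saddles have $2j-1$ strips between them.
Of these, $j$ lie in $V$: the central strip, which contains the overpass, and $(j-1)/2$ pairs placed symmetrically about it.
Cut each of these $j$ strips along an arc across its middle.
We call these arcs {\em cuts}; each cut has two {\em sides}.
For each symmetric pair, glue together the two half-strips which point toward one end of the overpass, and likewise the other two.
The sides of the central cut are left free.
Doing this at every crossing with $t_x>0$ turns $S_+\cap V$ into $S_t\cap V$.
Each half of a central strip contains one point of $S_t\cap G$.
Hence, for a piece $P$ of $S_t$ in $V$, the number $|P\cap G|$ equals the number of free sides in $P$.

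For a component $Q$ of $S_+\cap V$ split along all cuts, let $k(Q)$ be the number of sides on $Q$.
If $P$ is assembled from $q$ such components, at least $q-1$ pairs of sides are glued.
Therefore
\begin{equation}\label{piece}
|P\cap G|-2\le\sum_{Q\subset P}(k(Q)-2).
\end{equation}

Now let $R\subset V$ be a region of $S_+$ which contains a cut, and let $d$ be the number of its boundary curves which meet cuts.
These curves are edges of $Y$.
By Lemma \ref{standard} (3), every cut joins two different curves.
So $2\le d\le\deg_YR$.
For the same reason no single cut separates $R$, and hence $k(Q)\ge2$ for all $Q\subset R$.
Cap off the other boundary curves of $R$ with disks.
We obtain a surface of Euler characteristic $2-d$, which the cuts divide into connected surfaces $\widehat Q$ with non-empty boundary.
Thus
\[
2-d=\sum_{Q\subset R}\Big(\chi(\widehat Q)-\frac{k(Q)}2\Big)\le\sum_{Q\subset R}\Big(1-\frac{k(Q)}2\Big),
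\]
and so
\begin{equation}\label{region}
\sum_{Q\subset R}(k(Q)-2)\le 2(\deg_YR-2),
\end{equation}
where every term on the left is non-negative.
Regions without cuts contribute only negative terms to \eqref{piece}.
Adding \eqref{piece} for three terminal pieces, and applying Lemma \ref{disk} and \eqref{region}, we obtain the inequality.
\end{proof}

We will use the fact that in a tree with at least one edge and $\ell$ leaves, the sum of $\deg-2$ over the other vertices is $\ell-2$.

\begin{proof} (of Theorem \ref{partition})
Let $u_x$ be the number of saddles $s$ at $x$ with $\pi_+(s)\subset T_+(C_+)$.
Since $\pi_+(s)$ grows as $s$ goes down, these are the top $u_x$ saddles.
By Lemma \ref{alternative}, all other saddles satisfy $\pi_-(s)\subset T_-(C_-)$.
Choose a sweep which passes through the level $u=(u_x)$.
By \eqref{sweep}, it contains a level $t$ with at least three terminal pieces, and either $t\le u$ or $t\ge u$.

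If $t\le u$, then Lemma \ref{count} applies with $Y=T_+(C_+)$.
By Lemma \ref{leaves},
\[
3(w-2)\le 2\Big(\frac{|\partial C_+|}{2}-2\Big),
\]
that is, $3w\le|\partial C_+|+2$.
If $t\ge u$, then the bottom $a_x-t_x$ saddles at each crossing $x$ satisfy $\pi_-(s)\subset T_-(C_-)$.
The reflected forms of the same lemmas give $3w\le|\partial C_-|+2$.
\end{proof}

\begin{lemma}\label{branch}
Some vertex of $T_+$ lying in $X$ has degree at least three.
\end{lemma}

\begin{proof}
Every region of $S_+$ in $X$ meets a bubble in a strip, and the two long sides of such a strip lie on different curves.
So if the lemma fails, each of these regions is an annulus, and each of its strips spans it from one boundary curve to the other.
Then the part of $X\cap S^2$ outside the bubbles consists of rectangles, each with two opposite sides on $F$ and two on bubbles.
A region of $S_-$ in $X$ is a cyclic chain of such rectangles and strips, so it is an annulus as well.

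It follows that each component of the intersection of $X$ with $B_+$, $B_-$ or a bubble is a product $D^2\times[0,1]$ which meets $F$ in $D^2\times\{0,1\}$.
These products are glued along rectangles and strips, where we may match their interval fibers.
So $X$ is an interval bundle over a closed surface.
Since $\partial X$ is connected, the zero section is a one-sided closed surface in $S^3$, which is impossible.
\end{proof}

\begin{proof} (of Theorem \ref{edges})
Let $C$ be the set of all crossings of one type, so that $|\partial C|=\nu(D)$.
Apply Lemma \ref{alternative} with $C_+=C$ and $C_-=\emptyset$.
Every curve passes along a saddle, so $T_+=T_+(C)$.
By Lemma \ref{leaves}, $T_+$ has at most $\nu(D)/2$ leaves.
Now apply Lemma \ref{count} with $Y=T_+$ to a level given by \eqref{sweep}.
The vertex found in Lemma \ref{branch} does not appear in the sum.
Hence
\[
3(w-2)\le2\Big(\frac{\nu(D)}2-3\Big),
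\]
that is, $3w\le\nu(D)$.
We note that this has been proved for every $G$ as at the beginning of this section.
\end{proof}

\begin{proof} (of Theorem \ref{main})
We may assume that $\waist(K)\ge2$.
Take a diagram $D$ of $K$ which becomes alternating after $m$ crossing changes.
These $m$ crossings are exactly the crossings of one type.
Divide them into two sets $C_\pm$, each with at most $\lceil m/2\rceil$ elements.
Then $|\partial C_\pm|\le4\lceil m/2\rceil$, and Theorem \ref{partition} gives
\[
3\waist(K)\le 4\lceil m/2\rceil+2 .
\]
For $m\ge2$ the right side is at most $2m+4<3(m+1)$, so $\waist(K)\le m$.
For $m=1$ we have $\nu(D)\le4$, and Theorem \ref{edges} contradicts $\waist(K)\ge2$.
\end{proof}

We turn to the Turaev genus.
A diagram of Turaev genus one may have arbitrarily many non-alternating edges, as a long cycle of alternating tangles shows.
So we must simplify the diagram before applying Theorem \ref{edges}.
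In the next lemma, $F$ need not remain in standard position.

\begin{lemma}\label{replace}
Suppose that $w\ge3$, and let $\Sigma$ be a sphere which meets $G$ transversely in two or four points.
Then on one side of $\Sigma$ we can replace $G$
\begin{enumerate}
\item by an unknotted arc, in the case of two points,
\item by a single marked crossing or by a rational tangle, in the case of four points,
\end{enumerate}
so that the result $G'$ is connected and its complement contains a closed incompressible surface of waist at least $w$.
\end{lemma}

\begin{proof}
Isotope $F$ in $S^3-G$ to minimize $|F\cap\Sigma|$.
An innermost disk on $\Sigma$ with at most two points of $G$ has inessential boundary, since $w\ge3$.
It cannot contain exactly one point, by parity.
It cannot miss $G$, by irreducibility and minimality.

(1) In this case $F\cap\Sigma=\emptyset$.
Let $B$ be the side which misses $F$, and replace $G\cap B$ by an unknotted arc.
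A compressing disk for $F$ can be pushed out of $B$ along this arc without changing its number of intersections with $G'$.
So it meets $G'$ at least $w$ times.

(2) If $F$ can be isotoped off $\Sigma$, replace $G$ on the side missing $F$ by a marked crossing.
Again every compressing disk transverse to $G'$ can be pushed out of that side, and the conclusion follows.

Otherwise every curve of $F\cap\Sigma$ separates the four points into two pairs, and some curve is inessential.
An innermost disk of $F$ lies on one side $B$ of $\Sigma$.
Splitting $B$ along this disk and shrinking slightly, we get two disjoint balls $B_1,B_2\subset B$.
Their boundaries each meet $G$ twice, and they contain all of $G\cap B$ except four short arcs at $\Sigma$.
The argument of (1) isotopes $F$ off $\partial B_1\cup\partial B_2$.
Since $F$ cannot be isotoped off $\Sigma$, it then lies outside $B_1\cup B_2$.
Replace each $G\cap B_i$ by an unknotted arc.
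This makes the tangle in $B$ rational, and as in (1) the waist of $F$ does not decrease.

In all cases the replaced parts are exchanged for connected ones, so $G'$ is connected.
\end{proof}

Consider the following conditions on a connected link diagram $D$, where circles are transverse to $D$ and miss its crossings.
\begin{description}
\item[Condition A] No circle meets $D$ in two points and has crossings on both sides.
\item[Condition B] No circle meets $D$ in four points and has at least two crossings on each side.
\end{description}
Edge cuts of $D$ have even size, and minimal ones are realized by circles.
So Condition A says that $|\partial C|\ge4$ for every non-empty proper set $C$ of crossings.
Condition B adds that equality holds only if $C$ or its complement is a single crossing.

The next count uses the alternating decomposition of Thistlethwaite (\cite{Th}).
Its relation with the Turaev genus is due to Armond and Lowrance (\cite{AL}).

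\begin{lemma}\label{twelve}
If $D$ satisfies Conditions A and B, then $\nu(D)\le12g(D)$.
\end{lemma}

\begin{proof}
Let $D$ have $c$ crossings, and assume that $\nu=\nu(D)>0$.
Remove a short arc from the middle of each non-alternating edge, leaving two {\em stubs}.
Let $U$ be a regular neighborhood in $S^2$ of what remains, and let $n$ be its number of components.
Let $f$ be the number of faces of $D$ without non-alternating edges.
Each of them contains one curve of $\partial U$ and one component of $S^2-U$.
Call the other curves of $\partial U$ {\em rims}.
Let $r$ be the number of rims, and $\kappa\ge1$ the number of other components of $S^2-U$.
Since the curves of $\partial U$ are dual to a tree, $r=n+\kappa-1$.
Also $\nu-c=\chi(U)=2n-f-r$.

Each corner of a face is followed by exactly one of the all-$A$ and all-$B$ states.
A state circle keeps to the same face along an alternating edge, and passes to the opposite face along a non-alternating edge.
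Hence $s_A+s_B=f+s$, where $s$ is the number of state circles which contain non-alternating edges.
Combining these equations gives
\[
2g(D)=\nu-r-s+2\kappa .
\]

The {\em length} of a rim is the number of stubs it goes around, and the length of one of the $s$ state circles is its number of non-alternating edges.
Either kind of curve can be moved slightly to a circle which crosses $D$ once at each corresponding edge and nowhere else.
So all lengths are even and at least four.
If a length is four, the four edges are those at a single crossing.
Each non-alternating edge $e$ belongs to two rims and two state circles.
If their lengths are $l_1,\ldots,l_4$, put $\delta(e)=1-\sum_i 1/l_i\ge0$.
Then
\begin{equation}\label{genus}
2g(D)=2\kappa+\sum_e\delta(e).
\end{equation}
In particular $g(D)\ge1$, so we may assume that $c\ge4$.
Then Conditions A and B imply that no two crossings are joined by two edges.

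Call $e$ {\em exceptional} if it is an edge at a crossing $x$ whose four edges are non-alternating, and the four stubs of these edges away from $x$ make up one rim of length four.
That rim and the rim around $x$ bound a component of $S^2-U$.
So there are at most $4\kappa$ exceptional edges.

We claim that $\delta(e)\ge1/6$ for every other non-alternating edge $e$.
It suffices to find two lengths which are at least six.
So suppose that one state circle through $e$ has length four.
Its non-alternating edges are the four edges at one end $x$ of $e$.
Let $y$ be the other end, and $\rho$ the rim around the stub of $e$ at $y$.
Not all edges at $y$ are non-alternating, since otherwise the state circle would leave $y$ by a second edge to $x$.
If $\rho$ had length four, its edges would therefore be those at $x$, and $e$ would be exceptional.
If the second state circle through $e$ had length four, its non-alternating edges would also be those at $x$.
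Since a rim follows a state circle from each stub to the next, $\rho$ would then have length four.
Hence $\rho$ and the second state circle both have length at least six, which proves the claim.

Now \eqref{genus} gives $2g(D)\ge2\kappa+(\nu-4\kappa)/6\ge\nu/6$.
\end{proof}

\begin{proof} (of Theorem \ref{turaev})
Put $g=g_T(K)$ and $w=\waist(K)$.
We may assume that $w\ge3$.

An {\em expansion} of a connected link diagram $D$ is obtained by replacing each crossing $x$ with a four-ended tangle diagram, all of whose crossings have the type of $x$, and then marking some crossings.
Tangles without crossings are allowed.
Every non-alternating edge of an expansion contains a non-alternating edge of $D$, so an expansion has at most $\nu(D)$ of them.
Call $D$ {\em admissible} if $g(D)\le g$ and some expansion represents a connected $G$ whose complement contains a closed incompressible surface of waist at least $w$.
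A diagram realizing $g_T(K)$ is admissible.
Choose an admissible $D$ with the fewest crossings, together with such an expansion.

\begin{claim}\label{reduced}
$D$ satisfies Conditions A and B.
\end{claim}

\begin{proof} (of Claim \ref{reduced})
Smoothing a crossing does not increase $g(D)$.
Indeed, an $A$-smoothing lowers $c$ by one, preserves $s_A$, and changes $s_B$ by one; and $s_B$ increases whenever the number of components of the diagram does.
The same holds for a $B$-smoothing.
Deleting a component without crossings does not change $g(D)$.

Suppose that a circle violates Condition A.
Apply Lemma \ref{replace} (1) to a vertical sphere through this circle.
The diagram obtained from $D$ by replacing the corresponding side with an arc arises by smoothing crossings and deleting circles.
So it is admissible and has fewer crossings, a contradiction.

Suppose that a circle violates Condition B.
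Let $\Delta$ be either disk which it bounds, and let $x$ be any crossing in $\Delta$.
By Condition A and Menger's theorem, there are four edge-disjoint paths in $D\cap\Delta$ from $x$ to $\partial\Delta$.
Orient them away from $x$.
The remaining edges in $\Delta$ form closed trails, which we also orient.
Every crossing in $\Delta$ other than $x$ now has two incoming and two outgoing edges, and we smooth it compatibly with the orientations.
After deleting circles, we are left with $x$ joined to $\partial\Delta$ by four arcs.
Thus the diagram $D_x$, obtained by replacing $D\cap\Delta$ with one crossing of the type of $x$, satisfies $g(D_x)\le g$.
It is connected and has fewer crossings than $D$.

Take $\Delta$ on the side given by Lemma \ref{replace} (2).
If all crossings of $D$ in $\Delta$ have the same type, our expansion of $D$ is already an expansion of $D_x$.
Otherwise $\Delta$ contains crossings of both types.
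Every rational tangle has a diagram all of whose crossings have one type, namely its standard alternating diagram (\cite{C}).
So the replacement in Lemma \ref{replace} (2) gives an expansion of $D_x$ for a suitable $x$.
In both cases $D_x$ is admissible, a contradiction.
\end{proof}

Apply the proof of Theorem \ref{edges} to the expansion of $D$.
With Claim \ref{reduced} and Lemma \ref{twelve}, we obtain $3w\le\nu(D)\le12g$.
\end{proof}

\section{Further directions}
Let $\omega(m)$ be the largest waist of a knot with dealternating number at most $m$.
By Remark \ref{lower} and Theorem \ref{main},
\[
\Big\lfloor\sqrt{m/2}\Big\rfloor\le\omega(m)\le\frac{2m+4}{3}.
\]

\begin{problem}
What is the order of growth of $\omega(m)$?
Is it the same when the dealternating number is replaced by the Turaev genus?
\end{problem}

Our proof divides the changed crossings into two sets without regard to where they lie in the diagram.
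A division into many sets along planar separators might lead to a smaller bound.
The difficulty is that a separator may have to pass through large alternating tangles.

We have also used throughout that $K$ lies on one side of $F$.
This is what puts every terminal piece in $V$, and Lemma \ref{round} depends on it.

\begin{problem}
Is the waist of a closed incompressible surface which separates the components of an $m$-almost alternating link bounded by a linear function of $m$?
\end{problem}

\bibliographystyle{amsplain}
\begin{thebibliography}{99}

\bibitem{AK} T. Abe and K. Kishimoto, {\em The dealternating number and the alternation number of a closed 3-braid}, J. Knot Theory Ramifications {\bf 19} (2010), 1157--1181.

\bibitem{A} C. C. Adams, {\em Toroidally alternating knots and links}, Topology {\bf 33} (1994), 353--369.

\bibitem{A2} C. C. Adams, J. Brock, J. Bugbee, T. Comar, K. Faigin, A. Huston, A. Joseph and D. Pesikoff, {\em Almost alternating links}, Topology Appl. {\bf 46} (1992), 151--165.

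\bibitem{AKT} R. Aranda, S. Kim and M. Tomova, {\em Representativity and waist of cable knots}, arXiv:1704.08414.

\bibitem{AL} C. W. Armond and A. M. Lowrance, {\em Turaev genus and alternating decompositions}, Algebr. Geom. Topol. {\bf 17} (2017), 793--830.

\bibitem{C} J. H. Conway, {\em An enumeration of knots and links, and some of their algebraic properties}, Computational Problems in Abstract Algebra, Pergamon, 1970, 329--358.

\bibitem{EN} M. Eudave-Mu\~noz and M. Neumann-Coto, {\em Acylindrical surfaces in 3-manifolds and knot complements}, arXiv:math/0603589.

\bibitem{L} A. M. Lowrance, {\em Alternating distances of knots and links}, Topology Appl. {\bf 182} (2015), 53--70.

\bibitem{M} W. Menasco, {\em Closed incompressible surfaces in alternating knot and link complements}, Topology {\bf 23} (1984), 37--44.

\bibitem{O} M. Ozawa, {\em Waist and trunk of knots}, Geom. Dedicata {\bf 149} (2010), 85--94; arXiv:0905.4340.

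\bibitem{RT} H. Riley and S. Taylor, {\em Raccoon diagrams for knots and links}, arXiv:2612.02181.

\bibitem{S} H. Schubert, {\em Knoten und Vollringe}, Acta Math. {\bf 90} (1953), 131--286.

\bibitem{Th} M. B. Thistlethwaite, {\em An upper bound for the breadth of the Jones polynomial}, Math. Proc. Cambridge Philos. Soc. {\bf 103} (1988), 451--456.

\bibitem{Tu} V. G. Turaev, {\em A simple proof of the Murasugi and Kauffman theorems on alternating links}, Enseign. Math. (2) {\bf 33} (1987), 203--225.

\end{thebibliography}

\end{document}
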